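\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Arcwise connected minimal continua in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a plane continuum $X$ carries a minimal homeomorphism, then either $X$ is a simple closed curve, or all its arc components are meager and are null for every invariant measure. The homeomorphism need not extend to the plane. In particular, the circle is the only arcwise connected plane continuum with a minimal homeomorphism.
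\end{abstract}

\maketitle

\section{Introduction}

A \emph{minimal continuum} is a compact connected metric space $X$, with more than one point, which carries a homeomorphism whose orbits are all dense. The problem of deciding which continua are minimal goes back at least to Gottschalk \cite{gottschalk}. The plane contains many of them besides the circle: for instance the pseudo-circle \cite{handel}, and an example of Jones which contains arcs (see \cite{gh,nakayama}). All these examples have uncountably many arc components. On the torus the situation is different, since blowing up an orbit of a minimal translation gives a minimal continuum which is one-dimensional and locally connected.

We solve Gottschalk's problem for arcwise connected plane continua, as a consequence of the next result.

\begin{theorem}\label{th:main}
Let $X\subset\Sph$ be a continuum with more than one point, and let $f\colon X\to X$ be a minimal homeomorphism. Then exactly one of the following is true:
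\begin{enumerate}
\item $X$ is a simple closed curve;
\item each arc component of $X$ is meager in $X$, and has measure zero for every $f$-invariant Borel probability measure.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{coro:countable}
Let $K$ be a compact subset of the plane with at most countably many arc components; for example, $K$ may be arcwise connected or locally connected. If $K$ has a minimal homeomorphism, then it is a finite set or a finite union of disjoint simple closed curves.
\end{corollary}

We stress that $f$ is defined only on $X$. A homeomorphism of a plane continuum can permute or flip parts of it in a way that no homeomorphism of the plane does, and most of the proof consists in showing that minimality forbids this. There is also a version of the theorem for monotone factors (Corollary \ref{coro:factor}).

The closest earlier result is due to Aarts and Oversteegen \cite{ao}, who proved that the Sierpi\'nski curve is not minimal. In that case every homeomorphism extends to the sphere. Mohler \cite{mohler} proved that homeomorphisms of uniquely arcwise connected continua have fixed points, so these continua are not minimal either. Minimal sets in regular curves are described in \cite{swy}.

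More is known when $f$ is the restriction of a surface homeomorphism. Locally connected minimal sets were studied by Bi\'s, Nakayama and Walczak \cite{bnw} and by J\"ager, Kwakkel and Passeggi \cite{jkp}. Matsumoto and Nakayama \cite{mn} showed that a minimal continuum of an orientation-preserving homeomorphism of $\Sph$ has exactly two invariant complementary domains. It is then the boundary of both, so it is a simple closed curve if it is locally connected. Without the assumption that $f$ extends, we do not know of a previous proof of Corollary \ref{coro:countable}, even for locally connected sets.

The corollary is a dynamical counterpart of the theorems of Mazurkiewicz \cite{mazurkiewicz} and Cohen \cite{cohen}, which say that a homogeneous plane continuum which is locally connected, or just arcwise connected, is a simple closed curve. Bing \cite{bing} reached the same conclusion assuming only that the continuum contains an arc. The example of Jones shows that this last statement has no analogue for minimal continua. Our theorem does not classify the continua in case (2), and the proof needs $f$ to be invertible. In particular it leaves open the following.

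\begin{question}
Does the Sierpi\'nski curve admit a minimal non-invertible map?
\end{question}

Three ideas in the proof come from earlier work. Invariant measures were used in \cite{mohler} to prevent orbits from escaping along a ray. The comparison of two embeddings through overlapping bridges is classical for planar graphs \cite{tutte}; see \cite{rt} for locally connected spaces. Finally, supplying a map on the complementary domains of a continuum in order to apply the Lefschetz theorem is a device used in \cite{ao} and \cite{koropecki}.

In \S\ref{sec:plane} and \S\ref{sec:minimal} we collect the facts we need on plane topology and on minimal homeomorphisms. Section \ref{sec:split} shows that a large arc component cannot be cut by two points, and \S\ref{sec:sides} deduces that $f$ respects the sides of simple closed curves. The theorem is proved in \S\ref{sec:main}, and factors are treated in \S\ref{sec:factors}.

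\section{Arcs, branches, and complementary domains}\label{sec:plane}

Let $X$ be a compact metric space, $C$ an arc component of $X$, and $F\subset C$ a nonempty finite set. The arc components of $C\sm F$ are called the \emph{branches at $F$}. A branch $B$ is \emph{attached} to $a\in F$ if there is an arc with endpoint $a$ whose other points lie in $B$. Every branch is attached to some point of $F$: follow an arc from $B$ to $F$ until it first meets $F$.

The set $C$ and its branches are analytic, since each is the image of a Borel subset of the space of paths in $X$ under evaluation at an endpoint. Hence they have the Baire property and are universally measurable \cite{kechris}.

A \emph{theta-curve} is a union of three arcs with the same endpoints which are otherwise disjoint. If two different simple closed curves have two points in common, their union contains a theta-curve.

\subsection{Extension of embeddings}
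The \emph{sides} of a simple closed curve $J\subset\Sph$ are the two components of $\Sph\sm J$.

\begin{definition}
Let $J\subset Y\subset \Sph$, where $J$ is a simple closed curve. An embedding $e\colon Y\to\Sph$ \emph{respects the sides of $J$} if two points of $Y\sm J$ lie on the same side of $J$ exactly when their images lie on the same side of $e(J)$.
\end{definition}

We use a classical theorem \cite[Chapter VI, \S2]{whyburn}: if $Y\subset\Sph$ is a nondegenerate locally connected continuum without cut points, then each component of $\Sph\sm Y$ is a side of a simple closed curve in $Y$, and for each $\varepsilon>0$ only finitely many of these components have diameter greater than $\varepsilon$.

\begin{lemma}\label{lem:extend}
Let $Y\subset\Sph$ be a nondegenerate locally connected continuum without cut points, which is not a simple closed curve. If an embedding $e\colon Y\to\Sph$ respects the sides of all simple closed curves in $Y$, then it extends to a homeomorphism of $\Sph$.
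\end{lemma}

\begin{proof}
The components of $\Sph\sm Y$ correspond bijectively, through their boundaries, to the simple closed curves $J\subset Y$ such that $Y\sm J$ lies on one side of $J$. The same is true for $e(Y)$. By hypothesis $e$ induces a bijection $D\mapsto D'$ between the complementary domains of $Y$ and those of $e(Y)$, with $e(\partial D)=\partial D'$. By the Schoenflies theorem, $e|_{\partial D}$ extends to a homeomorphism $\ol D\to\ol{D'}$. The resulting bijection of $\Sph$ is continuous, because along any sequence of distinct domains the diameters of both $D$ and $D'$ tend to zero.
\end{proof}

\subsection{Subsets of the circle}
Let $T$ be a subset of the unit circle with at least three points, and denote by $O(T)$ the interior of its convex hull. We call \emph{caps} of $T$ the components of the complement of $O(T)$ in the open unit disk. Each cap is convex, and is cut off by a chord with endpoints in $\ol T$.

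\begin{lemma}\label{lem:chord}
Let $(T_i)_{i\in I}$ be a family of subsets of the unit circle, each with at least three points. Suppose that $I$ is the disjoint union of nonempty sets $I'$ and $I''$, and that $O(T_i)\cap O(T_j)=\emptyset$ whenever $i\in I'$ and $j\in I''$. Then there are two points dividing the circle into two closed arcs, such that every $T_i$ is contained in one of the arcs, and each arc contains some $T_i$.
\end{lemma}

\begin{proof}
Write $O_k=O(T_k)$, and fix $i\in I'$ and $j\in I''$. Let $\Omega$ be the component of $\bigcup_k O_k$ which contains $O_i$. It is a union of sets $O_k$ with $k\in I'$. Let $T$ be the union of the corresponding sets $T_k$.

If $O_l\not\subset\Omega$, then the connected set $\Omega$ is disjoint from $O_l$, so it lies in a cap of $T_l$. By convexity $O(T)$ lies in the same cap, and therefore misses $O_l$. Thus every $O_l$ is contained either in $O(T)$ or in a cap of $T$. Consider the chord which cuts off the cap of $T$ containing $O_j$. Every $O_l$ lies on one side of this chord, and $O_i$ and $O_j$ lie on opposite sides. The endpoints of the chord have the required property.
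\end{proof}

\section{Minimal homeomorphisms}\label{sec:minimal}

In this section and the next one, $X$ is any nondegenerate metric continuum \emph{which is not a simple closed curve}, and $f\colon X\to X$ is a minimal homeomorphism. A set of integers is \emph{syndetic} if, for some $M$, it meets every block of $M$ consecutive integers.

\begin{remark}\label{rem:basic}
The following facts are standard.
\begin{enumerate}
\item Since $X$ is connected, $f^n$ is minimal for every $n\neq0$. In particular there are no periodic points, and all forward and backward orbits are dense. If $V$ is open and nonempty, every sufficiently long segment of an orbit meets $V$.
\item An $f$-invariant probability measure has no atoms, and is positive on nonempty open sets.
\item If an invertible map $g$ preserves a probability measure $\nu$ and $\nu(E)>0$, then $\{n:\nu(E\cap g^n(E))>0\}$ is syndetic. Otherwise one finds an infinite sequence of integers whose differences all lie outside this set, and thus infinitely many essentially disjoint iterates of $E$.
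\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:syndetic}
Every arc $\alpha\subset X$ is nowhere dense. Moreover, if $F\subset X$ is finite, then the set $\{n: f^n(F)\cap\alpha\neq\emptyset\}$ is not syndetic.
\end{lemma}

\begin{proof}
If $\alpha$ has interior, then some open subset of $X$ is homeomorphic to a line. Its iterates cover $X$, so $X$ is a compact connected $1$-manifold without boundary, which we have excluded.

Suppose that the set in the statement is syndetic, and write $F=\{a_1,\dots,a_k\}$. For some $M$, the closed nowhere dense set $E=\bigcup_{0\le i<M}f^{-i}(\alpha)$ meets $f^n(F)$ for all $n$. Let $Z\subset X^k$ be a minimal set of $f\times\dots\times f$ contained in the closure of the orbit of $(a_1,\dots,a_k)$, and let $\pi_1,\dots,\pi_k$ be the projections. The closed sets $Z\cap\pi_i^{-1}(E)$ cover $Z$. Hence one of them has interior in $Z$, and finitely many of its iterates cover $Z$. Since $\pi_i(Z)=X$, finitely many iterates of $E$ cover $X$, which is impossible.
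\end{proof}

\subsection{Large arc components}
Measure and category will be treated together. Fix an invariant probability measure $\mu$. The words \emph{negligible} and \emph{measurable} will mean either ``$\mu$-null'' and ``$\mu$-measurable'', or ``meager'' and ``with the Baire property''. In both cases the negligible sets form an invariant $\sigma$-ideal which contains all points and no nonempty open set. We will work under the hypothesis
\begin{equation}\tag{$*$}
\text{$C$ is an arc component of $X$, $f(C)=C$, and $X\sm C$ is negligible.}
\end{equation}

\begin{lemma}\label{lem:reduce}
If some arc component $C$ is not meager, or has positive measure for some invariant probability measure, then $(*)$ holds for a power of $f$ and a suitable notion of negligible set.
\end{lemma}

\begin{proof}
The arc components are permuted by $f$. If $C$ has positive measure, then $f^n(C)=C$ for some $n>0$, and we take as $\mu$ the normalized restriction of the measure to $C$. If $C$ is not meager, it is residual in some nonempty open set $V$. Choose $n>0$ with $f^n(V)\cap V\ne\emptyset$. Then $f^n(C)=C$, and $C$ is residual in $\bigcup_k f^{kn}(V)=X$.
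\end{proof}

\section{Splittings and theta-curves}\label{sec:split}

We assume $(*)$ throughout this section.

\begin{definition}
A \emph{splitting} at a nonempty finite set $F\subset C$ is a partition of $C\sm F$ into two measurable, non-negligible sets, each of which is a union of branches at $F$.
\end{definition}

\begin{proposition}\label{pro:split}
There is no splitting at a set of one or two points.
\end{proposition}

\begin{proof}
Suppose that $A,A'$ is a splitting at $F$, where $|F|\le2$. For a set $E$ we write $E_n=f^n(E)$, so that $A_n,A_n'$ is a splitting at $F_n$. We claim that, for a syndetic set of integers $n$, none of the four sets
\begin{equation}\label{eq:four}
A\cap A_n,\qquad A'\cap A'_n,\qquad A\cap A_n',\qquad A'\cap A_n
\end{equation}
is negligible.

Consider first the case of measure. Applying Remark \ref{rem:basic}(3) to $f\times f$ and $A\times A'$, we see that the first two sets have positive measure for a syndetic set of $n$. The last two have the same measure, namely $\mu(A)-\mu(A\cap A_n)$. Suppose that it vanishes for some $n\neq0$. Then $A$ and $A'$ are $f^n$-invariant up to null sets, so we may choose $x\in\bigcap_{k\in\Z}A_{kn}$ and $y\in\bigcap_{k\in\Z}A'_{kn}$. An arc from $x$ to $y$ meets $F_{kn}$ for every $k$, contradicting Lemma \ref{lem:syndetic}.

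In the case of category, $A$ and $A'$ differ by meager sets from nonempty regular open sets $U$ and $U'$. These are disjoint and their union is dense, so each is the complement of the closure of the other. As before, $U\cap U_n$ and $U'\cap U'_n$ are nonempty for a syndetic set of $n$. Suppose that $U\cap U_n'=\emptyset$ for some $n\neq0$. Then $U\subset U_n$. The open set $U_n\sm\ol U$ has $\mu$-measure zero, so it is empty, and $U_n=U$ by regularity. This contradicts the minimality of $f^n$, since $\ol U\neq X$. In the same way $U'\cap U_n\neq\emptyset$. The claim follows.

Let $\alpha\subset C$ be an arc containing $F$. By Lemma \ref{lem:syndetic} there is $n$ such that $F_n\cap\alpha=\emptyset$ and none of the sets \eqref{eq:four} is negligible. The arc $\alpha$ lies in a single branch at $F_n$. Hence one of the sets $A_n$, $A_n'$, which we call $S$, is disjoint from $F$. If a branch $B\subset S$ at $F_n$ is attached to $p\in F_n$, then $B\cup\{p\}$ is arcwise connected and misses $F$, so it is contained in $A$ or in $A'$. Since $S$ meets both $A$ and $A'$, so does $F_n$. This is absurd if $|F|=1$, and that case is proved.

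If $|F|=2$, then $F_n=\{p,p'\}$ with $p\in A$ and $p'\in A'$. The set $S\cap A$ is a union of branches at $F_n$ which are not attached to $p'$, and these are also branches at $\{p\}$. Neither $S\cap A$ nor $S\cap A'$ is negligible. So $S\cap A$ and its complement in $C\sm\{p\}$ form a splitting at $\{p\}$, contradicting the first case.
\end{proof}

\begin{proposition}\label{pro:theta}
The set $C$ contains a theta-curve.
\end{proposition}

\begin{proof}
\emph{Step 1: an order on $C$.} Let $a\in C$. Some branch at $\{a\}$ is non-negligible. Indeed, let $B$ be the branch containing $f(a)$. If $B$ is negligible, then $C\sm B$ is arcwise connected, non-negligible, and misses $f(a)$. So there is a non-negligible branch at $\{f(a)\}$, and its preimage is one at $\{a\}$. By Proposition \ref{pro:split}, there is a unique branch $H(a)$ at $\{a\}$ with negligible complement.

The set $L(a)=C\sm H(a)$ is arcwise connected and contains $a$, and every arc from $L(a)$ to $H(a)$ passes through $a$. Write $x\preceq a$ if $x\in L(a)$. This relation is preserved by $f$, and has the following properties.
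\begin{enumerate}
\item[(i)] \emph{If $a\preceq b$ and $a\neq b$, then $b\in H(a)$ and $L(a)\subset L(b)$.} In fact, $H(b)\cup\{b\}$ is arcwise connected, non-negligible and misses $a$, so it lies in $H(a)$.
\item[(ii)] \emph{If $x\preceq a$ and $x\preceq b$, then $a$ and $b$ are comparable.} Otherwise $L(a)$ misses $b$ and contains the point $a\in H(b)$, so $L(a)\subset H(b)$. But $x\in L(a)\cap L(b)$.
\item[(iii)] \emph{The points $a$ and $f(a)$ are never comparable.} If $a\preceq f(a)$, then $a\preceq f^n(a)$ for all $n\ge0$ by (i). An arc from $a$ to a point of $\bigcap_{n\geq0}H(f^n(a))$ then contains the forward orbit of $a$, which is dense, contradicting Lemma \ref{lem:syndetic}. If $f(a)\preceq a$, use $f^{-1}$ instead.
\end{enumerate}

\emph{Step 2: maximal elements exist.} Fix $x\in C$ and an arc $\alpha$ from $x$ to $f(x)$, and let $S=\{b:x\preceq b\}$. If $b\in S$, then $f(x)\in H(b)$, since otherwise $f^{-1}(b)\in S$, contradicting (ii) and (iii). Hence $S\subset\alpha$. By (i) and (ii), $S$ is totally ordered by $\preceq$, and this order agrees with the order along $\alpha$.

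Let $z$ be the supremum of $S$ in $\alpha$, and choose $b_k\in S$ converging to $z$. Take $y\in H(z)\cap\bigcap_kH(b_k)$. Every arc from $x$ to $y$ contains all the points $b_k$, so it contains $z$. Therefore $x\notin H(z)$, that is, $z\in S$. If $z\preceq b$, then $b\in S$ by (i), so $b=z$. We have shown that the set
\[
Z=\{z\in C: z\in H(b)\text{ for all } b\in C\sm\{z\}\}
\]
is nonempty. It is invariant, and thus dense in $X$. Note that any two points of $Z$ are joined by an arc which avoids any given third point.

\emph{Step 3: conclusion.} Suppose that $C$ contains no theta-curve. Let $\beta$ be an arc joining two points $z,z'\in Z$, and let $c$ be an interior point of $\beta$. An arc from $z$ to $z'$ which avoids $c$ has a subarc meeting $\beta$ only at its endpoints, which lie on opposite sides of $c$ in $\beta$. Thus a neighborhood of $c$ in $\beta$ is contained in a simple closed curve of $C$. If two such neighborhoods overlap, the corresponding curves must coincide. By connectedness, a single simple closed curve $J\subset C$ contains $\beta$.

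Suppose that there is $w\in Z\sm J$. Follow an arc from $w$ to $z$ until it first meets $J$, at a point $p$. One of $z,z'$ is different from $p$, and is joined to $w$ by an arc avoiding $p$. Follow this arc from $w$ until it first meets $J$, at a point $p'\neq p$. The union of the two subarcs contains an arc from $p$ to $p'$ which meets $J$ only at its endpoints, and we obtain a theta-curve. Hence $Z\subset J$. This is a contradiction, because $Z$ is dense and $J$ is nowhere dense.
\end{proof}

\section{Sides of simple closed curves}\label{sec:sides}

We keep the hypotheses of \S\ref{sec:split}, and assume in addition that $X\subset\Sph$.

\begin{proposition}\label{pro:sides}
Every embedding $e\colon X\to\Sph$ respects the sides of every simple closed curve $J\subset C$.
\end{proposition}

\begin{proof}
Let $e_1$ be the inclusion of $X$ and $e_2=e$. For $k=1,2$, label the sides of $e_k(J)$ by $+1$ and $-1$, and for $x\in X\sm J$ let $\sigma_k(x)$ be the label of the side containing $e_k(x)$. The sets
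\[
P=\{\sigma_1=\sigma_2\},\qquad Q=\{\sigma_1\neq\sigma_2\}
\]
are open and partition $X\sm J$. We must show that one of them is empty. Assuming that neither is, we will construct a splitting at one or two points, which contradicts Proposition \ref{pro:split}.

The sets $e_k(P)$ and $e_k(Q)$ are disjoint and closed in $\Sph\sm e_k(J)$, so they have disjoint open neighborhoods $U_k$ and $W_k$ in $\Sph\sm e_k(J)$. Declare two points of $P$ equivalent if, for both $k=1$ and $k=2$, their images under $e_k$ lie in the same component of $U_k$. Do the same in $Q$, using $W_k$. We call the equivalence classes \emph{pieces}. They are open in $X$ and partition $X\sm J$. In particular, no piece is negligible, and a connected subset of $X\sm J$ lies in a single piece. Both $\sigma_1$ and $\sigma_2$ are constant on each piece.

For a piece $G$, let $T(G)$ be the set of points $t\in J$ which are endpoints of an arc contained in $G\cup\{t\}$. It is nonempty, since $G$ meets $C$. An arc which starts in $G$ can leave $G$ only through $T(G)$. Thus, if $T(G)$ has at most two points, $G\cap C$ and its complement in $C\sm T(G)$ form a splitting at $T(G)$. So we may assume that every $T(G)$ has at least three points.

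Identify $J$ with the unit circle. We claim that
\begin{equation}\label{eq:disjoint}
O(T(G))\cap O(T(G'))=\emptyset\quad\text{for all pieces $G\subset P$ and $G'\subset Q$.}
\end{equation}
By the definition of $P$ and $Q$, there is $k$ such that $\sigma_k$ takes the same value on $G$ and on $G'$. Then $e_k(G)$ and $e_k(G')$ are contained in disjoint connected open sets $U$ and $W$, which lie on the same side of $e_k(J)$. The points of $e_k(T(G))$ are accessible from $U$, and those of $e_k(T(G'))$ are accessible from $W$.

If \eqref{eq:disjoint} fails, there are two triangles with intersecting interiors, one with vertices in $T(G)$ and the other with vertices in $T(G')$. Either two of their edges cross, or the triangles are equal. In the first case we obtain disjoint crosscuts of one side of $e_k(J)$, contained in $U$ and in $W$, whose endpoints alternate along $e_k(J)$. This is impossible. In the second case the three vertices are joined by a triod in $U$, by a triod in $W$, and by a triod in the other side of $e_k(J)$. This gives an embedding of the graph $K_{3,3}$ in $\Sph$, which is also impossible. The claim is proved.

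By Lemma \ref{lem:chord}, there are $a,b\in J$, dividing $J$ into open arcs $I$ and $I'$, such that each $T(G)$ is contained in $\ol I$ or in $\ol{I'}$, and both possibilities occur. They are mutually exclusive, since $T(G)$ has at least three points. Define
\[
A=I\cup\bigcup_{T(G)\subset\ol I}(G\cap C),\qquad A'=I'\cup\bigcup_{T(G)\subset\ol{I'}}(G\cap C).
\]
These sets are measurable and non-negligible, and they partition $C\sm\{a,b\}$.

It remains to see that every arc $\gamma\subset C\sm\{a,b\}$ lies in $A$ or in $A'$. By symmetry it suffices to show that $\gamma\cap A$ is open in $\gamma$. This is clear at points outside $J$. If $t\in\gamma\cap I$, let $\gamma'$ be a subarc which is a neighborhood of $t$ in $\gamma$ and misses $\ol{I'}$. Let $y\in\gamma'\sm J$, and let $G$ be the piece containing $y$. Moving along $\gamma'$ from $y$ towards $t$, the first point of $J$ that we meet belongs to $I\cap T(G)$. Hence $y\in A$, and $\gamma'\subset A$. Thus $A,A'$ is a splitting at $\{a,b\}$.
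\end{proof}

\section{Main theorem}\label{sec:main}

Let us outline the argument. If the theorem fails, we find a simple closed curve $J\subset X$ with points of $X$ on both sides. We do not try to extend $f$ to the sphere, since the complementary domains of $X$ may be very complicated. Instead we restrict $f$ to a finite union of iterates of $J$. This union is locally connected, and by Proposition \ref{pro:sides} the restriction extends to a homeomorphism of $\Sph$. The Lefschetz theorem gives a periodic point of the extension. This point need not be in $X$, but it lies on corresponding sides of many iterates of $J$, and this forces a long segment of an orbit in $X$ to miss one side of $J$.

\subsection{Proof of Theorem \ref{th:main}}
The two alternatives clearly exclude each other. Suppose that both fail. By Lemma \ref{lem:reduce} we may assume $(*)$, after replacing $f$ by a power.

By Proposition \ref{pro:theta} there is a theta-curve $\Theta\subset C$. It is nowhere dense in $X$, so one of its three complementary domains meets $X$. Let $J\subset\Theta$ be the boundary of that domain. The other side of $J$ contains $\Theta\sm J$. Thus, if $D^+$ and $D^-$ are the sides of $J$, the open subsets $V^\pm=X\cap D^\pm$ of $X$ are both nonempty. Applying Proposition \ref{pro:sides} to the embedding $f^j$, we can label the sides $D_j^\pm$ of $f^j(J)$ so that
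\begin{equation}\label{eq:label}
X\cap D_j^\pm=f^j(V^\pm)\qquad\text{for all }j\in\Z.
\end{equation}

We claim that $f^n(J)$ and $J$ have at least two common points for some $n\neq0$. We may assume that $\mu(V^+)\le\mu(V^-)$. Since $J$ is nowhere dense, it is covered by $\ol{V^+}$ and $\ol{V^-}$. Both closures meet $J$, because $X$ is connected. As $J$ is connected, there is $x\in J\cap\ol{V^+}\cap\ol{V^-}$. Choose $n$ with $f^n(x)\in V^+$; then $n\neq0$.

If $f^n(J)$ meets $J$ in at most one point, then $f^n(J)\subset\ol{D^+}$. Hence $D^-$ is contained in one side $D_n^{\varepsilon}$ of $f^n(J)$, and the other side $D_n^{-\varepsilon}$ is contained in $D^+$. By \eqref{eq:label}, $f^n(V^{-\varepsilon})\subset V^+$. But $V^+$ is a neighborhood of $f^n(x)$, so it also meets $f^n(V^{\varepsilon})$ in a nonempty open set. Therefore $\mu(V^+)>\mu(V^{-\varepsilon})\geq\mu(V^+)$, which is absurd. This proves the claim. Replacing $f$ by $f^n$ and renumbering the sets $D_j^\pm$, we assume from now on that $J\cap f(J)$ has at least two points.

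Since $f^2$ is minimal, there is $m\geq1$ such that any $m$ consecutive points of an $f^2$-orbit include a point of $V^+$ and a point of $V^-$. Let
\[
Y=J\cup f(J)\cup\dots\cup f^{2m}(J)\subset C.
\]
This is a connected finite union of arcs, so it is a locally connected continuum. It has no cut points, because consecutive curves in the union share at least two points. It is not a simple closed curve, because $f(J)\neq J$ by minimality. By Proposition \ref{pro:sides} and Lemma \ref{lem:extend}, $f|_Y$ extends to a homeomorphism $g\colon\Sph\to\Sph$.

For $0\le j\le 2m$, the map $g$ sends $f^j(J)$ onto $f^{j+1}(J)$, and it agrees with $f$ on the nonempty set $Y\sm f^j(J)$. It follows from \eqref{eq:label} that
\[
g(D_j^\pm)=D_{j+1}^\pm\qquad\text{for }0\le j\le 2m.
\]
The homeomorphism $g^2$ preserves orientation, so its Lefschetz number is $2$ and it has a fixed point $z$. We have $z\notin J$, because $g^2=f^2$ on $J$ and $f$ has no periodic points. So $z\in D_0^\varepsilon$ for some sign $\varepsilon$, and consequently $z$ belongs to the open set
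\[
\Omega=D_0^\varepsilon\cap D_2^\varepsilon\cap\dots\cap D_{2m}^\varepsilon .
\]
Since $\Omega$ is neither empty nor the whole sphere, it has a boundary point $w$. This point lies in the closure of each $D_{2k}^\varepsilon$, $0\le k\le m$, and on the boundary $f^{2k}(J)$ of at least one of them. Thus $w\in X$, and $w\notin D_{2k}^{-\varepsilon}$ for $0\le k\le m$. By \eqref{eq:label}, none of the points $w,f^{-2}(w),\dots,f^{-2m}(w)$ belongs to $V^{-\varepsilon}$. This contradicts the choice of $m$. \qed

\subsection{Proof of Corollary \ref{coro:countable}}
The set $K$ has countably many connected components, so one of them has interior in $K$ by Baire's theorem. Finitely many of its iterates cover $K$. Hence there are finitely many components, they are permuted cyclically, and the first return map to each is minimal. The arc components of a component are countably many, so they cannot all be meager in it. By Theorem \ref{th:main}, each component is a point or a simple closed curve. \qed

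\section{Monotone factors}\label{sec:factors}

A homeomorphism $h$ of a metric continuum $Z$ is a \emph{monotone factor} of $f\colon X\to X$ if there is a continuous surjection $\pi\colon X\to Z$ with connected fibers such that $\pi f=h\pi$.

\begin{corollary}\label{coro:factor}
Let $f$ be a minimal homeomorphism of a continuum $X\subset\Sph$, and let $h\colon Z\to Z$ be a monotone factor of $f$. Then one of the following is true:
\begin{enumerate}
\item $Z$ is a point;
\item $h$ is conjugate to an irrational rotation of the circle;
\item every arc component of $Z$ is meager, and is null for every $h$-invariant probability measure.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $h$ is minimal. Suppose that all three alternatives fail. Then $Z$ is not a simple closed curve, and by Theorem \ref{th:main} it is enough to show that $Z$ embeds in $\Sph$.

By Lemma \ref{lem:reduce}, a power of $h$ satisfies $(*)$ for some arc component $C$ of $Z$. A cut point of $Z$ would belong to the dense connected set $C$, and would give a splitting at one point. By Proposition \ref{pro:split}, which does not use planarity, $Z$ has no cut points. Since $\pi$ is monotone, $X\sm\pi^{-1}(z)$ is connected for every $z\in Z$. It therefore lies in a single component $D_z$ of $\Sph\sm\pi^{-1}(z)$.

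Let $K_z=\Sph\sm D_z$. This is a continuum with connected complement. It is the union of $\pi^{-1}(z)$ with the complementary domains of $X$ whose boundary lies in $\pi^{-1}(z)$. So the sets $K_z$ are pairwise disjoint, and their union $K$ is compact.

The map $K\to Z$ which sends $K_z$ to $z$ is continuous. To see this, suppose that $x_k\in K_{z_k}$, $x_k\to x$ and $z_k\to z$, but $x\in D_z$. Choose a compact connected neighborhood $N\subset D_z$ of $x$ which contains a point of $X$. For large $k$, $N$ misses $\pi^{-1}(z_k)$, so $N\subset D_{z_k}$. This contradicts $x_k\to x$.

Hence the sets $K_z$, together with the points of $\Sph\sm K$, form an upper semicontinuous decomposition of $\Sph$ into non-separating continua. By Moore's theorem \cite{moore} the quotient is a sphere, and the image of $K$ in it is homeomorphic to $Z$.
\end{proof}

\begin{thebibliography}{BNW04}

\bibitem[AO94]{ao} J. M. Aarts and L. G. Oversteegen, \emph{The dynamics of the Sierpi\'nski curve}, Proc. Amer. Math. Soc. \textbf{120} (1994), 965--968.

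\bibitem[Bin60]{bing} R. H. Bing, \emph{A simple closed curve is the only homogeneous bounded plane continuum that contains an arc}, Canad. J. Math. \textbf{12} (1960), 209--230.

\bibitem[BNW04]{bnw} A. Bi\'s, H. Nakayama and P. Walczak, \emph{Locally connected exceptional minimal sets of surface homeomorphisms}, Ann. Inst. Fourier \textbf{54} (2004), 711--731.

\bibitem[Coh51]{cohen} H. J. Cohen, \emph{Some results concerning homogeneous plane continua}, Duke Math. J. \textbf{18} (1951), 467--474.

\bibitem[Got58]{gottschalk} W. H. Gottschalk, \emph{Minimal sets: an introduction to topological dynamics}, Bull. Amer. Math. Soc. \textbf{64} (1958), 336--351.

\bibitem[GH55]{gh} W. H. Gottschalk and G. A. Hedlund, \emph{Topological dynamics}, Amer. Math. Soc. Colloq. Publ., vol. 36, 1955.

\bibitem[Han82]{handel} M. Handel, \emph{A pathological area preserving $C^\infty$ diffeomorphism of the plane}, Proc. Amer. Math. Soc. \textbf{86} (1982), 163--168.

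\bibitem[JKP13]{jkp} T. J\"ager, F. Kwakkel and A. Passeggi, \emph{A classification of minimal sets of torus homeomorphisms}, Math. Z. \textbf{274} (2013), 405--426.

\bibitem[Kec95]{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[Kor10]{koropecki} A. Koropecki, \emph{Aperiodic invariant continua for surface homeomorphisms}, Math. Z. \textbf{266} (2010), 229--236.

\bibitem[MN11]{mn} S. Matsumoto and H. Nakayama, \emph{Continua as minimal sets of homeomorphisms of $S^2$}, Enseign. Math. \textbf{57} (2011), 373--392.

\bibitem[Maz24]{mazurkiewicz} S. Mazurkiewicz, \emph{Sur les continus homog\`enes}, Fund. Math. \textbf{5} (1924), 137--146.

\bibitem[Moh75]{mohler} L. Mohler, \emph{The fixed point property for homeomorphisms of $1$-arcwise connected continua}, Proc. Amer. Math. Soc. \textbf{52} (1975), 451--456.

\bibitem[Moo25]{moore} R. L. Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. \textbf{27} (1925), 416--428.

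\bibitem[Nak17]{nakayama} H. Nakayama, \emph{Surface diffeomorphisms with connected but not path-connected minimal sets containing arcs}, J. Math. Soc. Japan \textbf{69} (2017), 227--239.

\bibitem[RT02]{rt} R. B. Richter and C. Thomassen, \emph{$3$-connected planar spaces uniquely embed in the sphere}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4585--4595.

\bibitem[SWY26]{swy} E. Shi, S. Wang and Y. Yu, \emph{Minimal sets of countable group actions on regular curves}, arXiv:2611.19898.

\bibitem[Tut63]{tutte} W. T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) \textbf{13} (1963), 743--767.

\bibitem[Why42]{whyburn} G. T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc. Colloq. Publ., vol. 28, 1942.

\end{thebibliography}

\end{document}
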